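\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Round-Robin with Subadditive Agents:\\ Tight Fairness Guarantees for Approximate Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Round-Robin is among the simplest ways to allocate indivisible goods, but agents can gain by misreporting their preferences to it. One therefore asks how close its equilibria are to being \emph{envy-free up to one good} (EF1) under the true valuation functions. Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser proved that every $\alpha$-approximate pure Nash equilibrium is $\alpha/3$-EF1 for submodular agents, and that no factor above $\alpha/2$ is possible. We close this gap and, at the same time, dispense with submodularity: every $\alpha$-approximate equilibrium is $\alpha/2$-EF1 for arbitrary \emph{subadditive} agents. The reason is combinatorial. Whatever the reports are, an agent can split the bundle of any other agent, less one good, into two parts, each of which she can obtain by a unilateral deviation. For \emph{additive} agents we go beyond $\alpha/2$. We determine the optimal factor for every $\alpha\le (5+\sqrt5)/10\approx 0.724$, and we show that for exact equilibria it lies between $(\sqrt5-1)/2\approx 0.618$ and $9/14\approx 0.643$. The best bounds known for the latter were $1/2$ and $2/3$.
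\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute indivisible goods so that nobody has much reason to prefer the share of someone else. Some envy is unavoidable, and the standard goal is \emph{envy-freeness up to one good} (EF1) \cite{LMMS04,Budish11}. When the valuation functions are additive and known, it is achieved by \emph{Round-Robin}, in which the agents take turns choosing a favorite remaining good.

The situation changes when preferences are private and the agents are \emph{strategic}. Without payments, truthfulness is incompatible with meaningful fairness guarantees already for two additive agents \cite{ABCM17}. Amanatidis et al.~\cite{ABFLLR24} proposed to ask instead that the \emph{equilibria} of a mechanism be fair with respect to the true valuation functions. Round-Robin, run on rankings that the agents submit in advance, is the main test case for this approach, since it has pure Nash equilibria (PNE) for all additive instances \cite{AGW17,ABFLLR24}.

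Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser \cite{ABLLR25} took this question to approximate equilibria and non-additive agents. They showed that every $\alpha$-approximate PNE of Round-Robin is $\alpha/3$-EF1 for submodular agents and $\alpha/2$-EF1 for subadditive cancelable agents. Their examples rule out factors above $\alpha/2$ and $\alpha/(2-\alpha)$, respectively, and they name XOS and subadditive functions as the next classes to study.

Even the additive case is open. Exact equilibria were believed to be EF1 \cite{ABFLLR24}, until Amanatidis, Aziz, Birmpas, Fusco, Leonardi, and Reiffenh\"auser \cite{AABFLR26} recently found a counterexample. They place the correct factor between $1/2$ and $2/3$ and ask for its value.

\subsection{Contribution and Technical Considerations}

We determine the worst-case EF1 factor of approximate equilibria for all the non-additive classes just mentioned, and we improve both bounds for additive agents. Let $\varphi=(1+\sqrt5)/2$ and $\alpha^*=(5+\sqrt5)/10$. Our results, compared with earlier work in Table~\ref{tab:results}, are the following.

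\begin{itemize}
\item For any reported profile and any two agents $i\ne j$, the bundle of $j$ without its first good can be partitioned into two sets, each of which $i$ can obtain by changing only her own report (Theorem~\ref{thm:split}). This statement does not involve the valuation functions.

\item Our main result follows: every $\alpha$-approximate PNE is $\alpha/2$-EF1 for \emph{subadditive} agents (Theorem~\ref{thm:subadditive}). This matches the upper bound of \cite{ABLLR25} for submodular agents. We show that the factor is optimal for subadditive cancelable agents too, for every $\alpha$ (Proposition~\ref{prop:tight-sub}).

\item For \emph{additive} agents, we prove a guarantee $\rho(\alpha)$ that exceeds $\alpha/2$ whenever $\alpha>1/2$ (Theorem~\ref{thm:additive}) and is optimal for all $\alpha\le\alpha^*$ (Proposition~\ref{prop:tight-add}). In particular, every exact PNE is $1/\varphi$-EF1. We also construct exact PNE that rule out any factor above $9/14$ (Proposition~\ref{prop:914}).
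\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|cc|cc}
& \multicolumn{2}{c|}{Earlier work \cite{ABLLR25,AABFLR26}} & \multicolumn{2}{c}{This work}\\
Valuation functions & guarantee & upper bound & guarantee & upper bound\\ \hline
subadditive, XOS & none & $\alpha/2$ & $\alpha/2$ & $\alpha/2$\\
submodular & $\alpha/3$ & $\alpha/2$ & $\alpha/2$ & $\alpha/2$\\
subadditive cancelable & $\alpha/2$ & $\alpha/(2-\alpha)$; $2/3$ & $\alpha/2$ & $\alpha/2$\\
additive, $\alpha\le\alpha^*$ & $\alpha/2$ & $\alpha/(2-\alpha)$ & $\rho(\alpha)$ & $\rho(\alpha)$\\
additive, $\alpha=1$ & $1/2$ & $2/3$ & $1/\varphi$ & $9/14$
\end{tabular}
\caption{The EF1 factor of $\alpha$-approximate PNE of Round-Robin, for any number of agents.}
\label{tab:results}
\end{table}

The difficulty in all these results is that a deviation has side effects. When agent $i$ takes a good meant for someone else, that agent takes another one instead, and the resulting chain may remove goods that $i$ planned to take later. The EF1 analyses of \cite{ABLLR25,AABFLR26} follow a single greedy deviation, which ties them to functions that behave well under greedy choices. We construct \emph{two} deviations together, and a good that is lost in one of them becomes a target of the other. Each deviation loses goods at a rate of at most one per turn, and this is the rate at which the other can collect them.

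For additive agents, the gain comes from letting the deviation use the agent's own equilibrium bundle as well. Each good of that bundle has a deadline, namely the turn at which she originally received it. She takes the good that is due unless another one is more valuable by a fixed factor. Rules of this kind, with the golden ratio as the threshold, are well known in online packet scheduling \cite{KLMPSS04,CCFJST06}.

Our guarantees hold, with the same proofs, for every \emph{recursively balanced} picking sequence, i.e., when the order of the agents is fixed in advance but may differ between rounds. This is the generality considered in \cite{AABFLR26}.

\subsection{Further Related Work}

For two agents, \cite{ABLLR25} already obtains the factor $\alpha/2$ in the submodular case and the tight factor $\alpha/(2-\alpha)$ in the additive case. The same paper proves that exact PNE exist for cancelable agents, and that for submodular agents $1/2$-approximate PNE exist while $(3/4+\varepsilon)$-approximate ones may not. We do not improve these existence results. Goldberg, Hollender, and Tyrovolas \cite{GHT26} study a different game, in which the agents observe earlier picks and play a subgame perfect equilibrium.

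Our tools have precedents in the study of a single manipulator. Bouveret and Lang \cite{BL11} showed how to decide whether she can secure a given set, and Lemma~\ref{lem:attain} is a version of their idea of taking goods in the order in which they are threatened. Xiao and Ling \cite{XL19} and Flammini and Gilbert \cite{FG19} proved that an additive manipulator can at most double her value. Step-by-step comparisons of two executions, which we use in Lemmata~\ref{lem:monotone} and~\ref{lem:loss}, also drive \cite[Lemmata~4.6 and~4.7]{ABLLR25} and \cite[Lemma~1 and Proposition~3]{AABFLR26}. Our additive upper bounds use the auxiliary agents of \cite{AABFLR26} to enforce deadlines. Everything we need is proved below.

\section{Preliminaries}

We write $[a]=\{1,\dots,a\}$, and $\ind{E}$ for the indicator of a condition $E$. There is a set $N=[n]$ of agents and a set $M$ of $m$ goods. The valuation function $v_i:2^M\to\mathbb{R}_{\ge0}$ of agent $i$ is always assumed to be non-decreasing, with $v_i(\emptyset)=0$. Such a function $v$ is
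\begin{itemize}
\item \emph{additive}, if $v(S)=\sum_{g\in S}v(g)$ for all $S$, where $v(g)$ stands for $v(\{g\})$;
\item \emph{submodular}, if $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$ for all $S,T$;
\item \emph{XOS}, if it is the pointwise maximum of finitely many additive functions;
\item \emph{subadditive}, if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$;
\item \emph{cancelable}, if $v(S\cup\{g\})>v(T\cup\{g\})$ implies $v(S)>v(T)$ whenever $g\notin S\cup T$.
\end{itemize}
The first four classes are listed in increasing order of generality \cite{LLN06}. A strictly increasing function of an additive function is clearly cancelable.

\subsection{Fairness Notions}

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$, in which $A_i$ is the bundle of agent $i$.

\begin{definition}
For $\beta>0$, an allocation is \emph{$\beta$-EF1} if, for all agents $i\ne j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\beta\cdot v_i(A_j\setminus\{g\})$.
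\end{definition}

\subsection{The Round-Robin Mechanism and its Equilibria}

Each agent $i$ reports a total order $\succ_i$ on $M$, her \emph{ranking}, and $\bm{\succ}=(\succ_1,\dots,\succ_n)$ is the \emph{profile}. We write $\mathrm{top}(\succ_i,S)$ for the highest ranked good of a nonempty set $S$. Round-Robin has \emph{steps} $t=1,\dots,m$. Step $t$ is a \emph{turn} of agent $\pi(t)=1+((t-1)\bmod n)$, who receives her highest ranked available good. Steps $(r-1)n+1,\dots,rn$ form \emph{round} $r$; the last round may be incomplete.

Given a profile, let $\opt_i$ be the largest value that agent $i$ can get with any ranking, while the rankings $\bm{\succ}_{-i}$ of the others stay fixed.

\begin{definition}
For $\alpha\in(0,1]$, a profile with allocation $(A_1,\dots,A_n)$ is an \emph{$\alpha$-approximate PNE} if $v_i(A_i)\ge\alpha\cdot\opt_i$ for all $i\in N$. For $\alpha=1$, it is an \emph{exact PNE}.
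\end{definition}

A profile is called $\beta$-EF1 if its allocation is $\beta$-EF1 for the true valuation functions. We will use two simple observations. First, an agent with $v(S)=|S|$ gets the same value under all profiles, so she never violates the equilibrium condition. Second, a deviation may be described turn by turn. Indeed, if agent $i$ picks available goods $z_1,z_2,\dots$ at her turns while the others follow $\bm{\succ}_{-i}$, then any ranking that starts with $z_1,z_2,\dots$ reproduces this execution.

\section{Attainable sets of goods}\label{sec:attainable}

In this section we fix an arbitrary profile $\bm{\succ}$, its allocation $(A_1,\dots,A_n)$, and an agent $i$. Let $t_1<\dots<t_k$ be the turns of $i$, and let $c(t)$ be the number of these among the first $t$ steps. We write $X=A_i=\{x_1,\dots,x_k\}$, where $x_r$ is received at step $t_r$, and $G_t$ for the set of goods allocated in the first $t$ steps under $\bm{\succ}$.

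A set $T$ is \emph{attainable} if some ranking of agent $i$, played against $\bm{\succ}_{-i}$, gives her a bundle containing $T$. In this case $v_i(T)\le\opt_i$. A set $Y\subseteq M\setminus X$ is \emph{sparse} if
\[
|Y\cap G_t|\le c(t)\qquad\text{for all } t\in[m].
\]
In particular, a sparse set has at most $k$ goods. Any other agent has at most $c(t)+1$ turns in the first $t$ steps, which gives the following.

\begin{fact}\label{fact:sparse}
If $j\ne i$ and $g$ is the first good that $j$ receives, then $A_j\setminus\{g\}$ is sparse.
\end{fact}

This is the only property of the order of turns that our guarantees use, and it holds for all recursively balanced sequences. The rest of the section is devoted to the next theorem.

\begin{theorem}\label{thm:split}
Every sparse set can be partitioned into two (possibly empty) attainable sets. The two sets, and rankings that attain them, can be computed from the profile in polynomial time.
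\end{theorem}

\subsection{Comparing executions}

It is convenient to give agent $i$ more freedom than the mechanism does. A \emph{relaxed run} has steps $0,1,\dots,m$. At step $0$ and at each of her turns, agent $i$ takes any set of available goods, possibly empty, subject to taking at most $k$ goods in total. At every other step $t$, agent $\pi(t)$ takes her highest ranked available good. Such a good exists, because the other agents have $m-k$ turns altogether.

For a relaxed run $P$, let $I_t(P)$ and $O_t(P)$ be the sets of goods taken by the end of step $t$ by agent $i$ and by the other agents, respectively, and let $P_t=I_t(P)\cup O_t(P)$. Note that $|O_t(P)|=t-c(t)$ for every $P$. Every execution of the mechanism against $\bm{\succ}_{-i}$ is a relaxed run. This includes the original execution, which we denote by $G$.

\begin{lemma}\label{lem:monotone}
If relaxed runs $P$ and $Q$ satisfy $I_t(Q)\subseteq P_t$ for all $t$, then $Q_t\subseteq P_t$ for all $t$.
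\end{lemma}

\begin{proof}
We use induction on $t$. The hypothesis covers step $0$ and the turns of $i$. Suppose that an agent $\ell\ne i$ takes $g$ at step $t$ of $Q$. All goods that she ranks above $g$ are in $Q_{t-1}\subseteq P_{t-1}$. Hence, in $P$, either $g$ is already gone or she takes it at step $t$.
\end{proof}

The next lemma bounds the side effects of a deviation. As long as agent $i$ only takes goods from her target set, the others take goods from that set at a rate of at most one per turn of $i$, however many they are. We need the case $B=\emptyset$ now, and the general case in Section~\ref{sec:additive}.

\begin{lemma}\label{lem:loss}
Let $Y$ be sparse, let $B\subseteq X$, and let $P$ be a relaxed run such that $x_r\in P_{t_r}$ for every $x_r\in B$. Then, for every $t$ with $I_t(P)\subseteq Y\cup B$,
\[
|O_t(P)\cap(Y\cup B)|\le c(t).
\]
\end{lemma}

\begin{proof}
Let $Z=Y\cup B$. Consider the relaxed run $Q$ in which agent $i$ takes $x_r$ at step $t_r$ whenever $x_r$ is in $B$ and available, and takes nothing else. For all $s$ we have $I_s(Q)\subseteq G_s$ and $I_s(Q)\subseteq P_s$. Two applications of Lemma~\ref{lem:monotone} give $Q_s\subseteq G_s\cap P_s$ for all $s$.

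Since $x_r\notin G_{t_r-1}$, the good $x_r$ is indeed available at step $t_r$ of $Q$. So agent $i$ gets all of $B$ in $Q$, and therefore
\[
|O_t(Q)\cap Z|=|O_t(Q)\cap Y|\le|G_t\cap Y|\le c(t).
\]
A good of $O_t(Q)\setminus Z$ belongs to $P_t$, and it does not belong to $I_t(P)\subseteq Z$. Thus $O_t(Q)\setminus Z\subseteq O_t(P)\setminus Z$. As $|O_t(P)|=|O_t(Q)|$, we conclude that $|O_t(P)\cap Z|\le|O_t(Q)\cap Z|\le c(t)$.
\end{proof}

\subsection{Splitting a sparse set}

For a set $T$ of at most $k$ goods, the \emph{$T$-run} is the relaxed run in which agent $i$ takes $T$ at step $0$ and nothing afterwards. A good of $T$ is \emph{requested} at step $t$ of this run if $\pi(t)\ne i$ and agent $\pi(t)$ ranks it above the good she takes. Let $R_t(T)$ be the set of goods of $T$ requested in the first $t$ steps.

\begin{lemma}\label{lem:attain}
If $|T|\le k$ and $|R_t(T)|\le c(t)$ for all $t$, then $T$ is attainable.
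\end{lemma}

\begin{proof}
Assume that $T\ne\emptyset$, and list its goods as $z_1,\dots,z_s$ in order of their first request. Ties are broken arbitrarily, and goods that are never requested come last. Each $R_t(T)$ is then a prefix of the list. Let agent $i$ report a ranking that starts with $z_1,\dots,z_s$. We show by induction that, up to and including step $t_s$, she gets $z_r$ at step $t_r$ and the others get the same goods as in the $T$-run.

At step $t_r$, the goods $z_1,\dots,z_{r-1}$ are gone and the others have taken nothing from $T$, so agent $i$ gets $z_r$. Now let $t<t_s$ be a turn of an agent $\ell\ne i$, who takes $g$ at this step of the $T$-run. Since $g\notin T$, the induction hypothesis shows that $g$ is available. A good that $\ell$ ranks above $g$ either was taken earlier by an agent other than $i$, or lies in $R_t(T)\subseteq\{z_1,\dots,z_{c(t)}\}$ and is already held by $i$. Hence $\ell$ takes $g$.
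\end{proof}

To prove the theorem, we simulate a $T_1$-run and a $T_2$-run side by side, while the sets $T_1$ and $T_2$ are still being built. The first time a good of $Y$ is taken in one simulation, it is reserved for agent $i$ in the other. In Algorithm~\ref{alg:split}, the set $L_a$ holds the goods taken by the other agents in simulation $a$.

\begin{algorithm}[ht]
\caption{Splitting a sparse set $Y$ for agent $i$}\label{alg:split}
\begin{algorithmic}[1]
\State $T_1=T_2=L_1=L_2=\emptyset$
\For{$t=1,\dots,m$ with $\pi(t)\ne i$}
  \For{$a=1,2$}
    \State $g=\mathrm{top}\big(\succ_{\pi(t)},\,M\setminus(L_a\cup T_a)\big)$\label{line:pick}
    \State $L_a=L_a\cup\{g\}$
    \If{$g\in Y$}
      \State $T_{3-a}=T_{3-a}\cup\{g\}$
    \EndIf
  \EndFor
\EndFor
\State \Return $(T_1^*,T_2^*)=(Y\setminus T_2,\;T_2)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
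Run Algorithm~\ref{alg:split} on the sparse set $Y$. Line~\ref{line:pick} is well defined, since at that point $|T_a|\le|Y|\le k$ and $|L_a|<m-k$. A good is added to $T_{3-a}$ only when it is not in $T_a$, so $T_1$ and $T_2$ remain disjoint subsets of $Y$. They only grow, so $T_a\subseteq T_a^*$ at all times. By construction, after every iteration of the inner loop,
\begin{equation}\label{eq:invariant}
T_1=L_2\cap Y\qquad\text{and}\qquad T_2=L_1\cap Y.
\end{equation}
In particular, $L_a\cap Y\subseteq T^*_{3-a}$, so no good of $T_a^*$ ever enters $L_a$.

Let $P^a$ be the $T_a^*$-run. We first check that simulation $a$ agrees with it. The good $g$ of line~\ref{line:pick} is the highest ranked one in $M\setminus(L_a\cup T_a)$. It enters $L_a$, so it is not in $T_a^*$. Thus it is also the highest ranked good of the smaller set $M\setminus(L_a\cup T_a^*)$. By induction on $t$, we have $L_a=O_t(P^a)$ once step $t$ has been processed.

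Next, suppose that $z\in T_a^*$ is requested at step $s$ of $P^a$. Then $z$ is ranked above the good chosen in line~\ref{line:pick} for step $s$ and simulation $a$, so $z\in L_a\cup T_a$ at that moment. As $z$ never enters $L_a$, it is in $T_a$, and by \eqref{eq:invariant} it is already in $L_{3-a}\cap Y$. We have shown that
\[
R_t(T_a^*)\subseteq O_t(P^{3-a})\cap Y\qquad\text{for all } t.
\]
In the run $P^{3-a}$, agent $i$ only takes goods of $Y$. By Lemma~\ref{lem:loss} with $B=\emptyset$, the right-hand side has at most $c(t)$ elements. Lemma~\ref{lem:attain} now shows that $T_a^*$ is attainable, for $a=1,2$. Both the algorithm and the construction of the rankings in that lemma take polynomial time.
\end{proof}

\section{Fairness properties of approximate PNE}

We now bring in the valuation functions. Each guarantee for an agent $i$ below uses only her own valuation function and her own equilibrium condition.

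\subsection{Subadditive valuations}

With Theorem~\ref{thm:split} available, our main result has a short proof.

\begin{theorem}\label{thm:subadditive}
Let $\alpha\in(0,1]$. If all agents have subadditive valuation functions, then every $\alpha$-approximate PNE of Round-Robin is $\frac{\alpha}{2}$-EF1.
\end{theorem}

\begin{proof}
Let $(A_1,\dots,A_n)$ be the allocation, and take $i\ne j$ with $A_j\ne\emptyset$. Let $g$ be the first good of $j$. By Fact~\ref{fact:sparse} and Theorem~\ref{thm:split}, the set $A_j\setminus\{g\}$ is the union of two sets $T_1,T_2$ that are attainable for $i$. Therefore
\[
v_i(A_j\setminus\{g\})\le v_i(T_1)+v_i(T_2)\le2\cdot\opt_i\le\frac{2}{\alpha}\cdot v_i(A_i).\qedhere
\]
\end{proof}

The same bound holds for every sparse set, even one that mixes goods of several agents. For instance, if $j>i$, then $A_j$ itself is sparse and no good has to be removed.

We next show that the factor is optimal. For submodular agents this is known \cite[Proposition~4.8]{ABLLR25}; we give a smaller version of that example, which we then adapt to cancelable agents.

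\begin{proposition}\label{prop:tight-sub}
For every $\alpha\in(0,1]$ and $\varepsilon>0$, there is an instance with submodular agents, and also one with subadditive cancelable agents, that has an $\alpha$-approximate PNE which is not $(\frac{\alpha}{2}+\varepsilon)$-EF1.
\end{proposition}

\begin{proof}
Take three agents and the goods $g,y_1,y_2,x,d_1,d_2,d_3$. Agents $1$ and $3$ value a set by its cardinality. The rankings begin as follows:
\[
\succ_1:\ g,\,y_1,\,y_2,\dots\qquad\quad \succ_2:\ x,\,d_2,\dots\qquad\quad \succ_3:\ x,\,d_1,\,d_3,\dots
\]
The goods are allocated in the order $g,x,d_1,y_1,d_2,d_3,y_2$, so $A_1=\{g,y_1,y_2\}$ and $A_2=\{x,d_2\}$. Agent $2$ can never get $g$. She can get $y_1$ only at step $2$, and then $x$ and $y_2$ are taken at steps $3$ and $4$. So she cannot combine $y_1$ with either $x$ or $y_2$.

\emph{Submodular agents.} Let
\[
v_2(S)=2\cdot\ind{g\in S}+\ind{y_1\in S}+\max\{\ind{y_2\in S},\ \alpha\cdot\ind{x\in S}\}.
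\]
This is the sum of an additive and a unit-demand function, so it is submodular. We have $\opt_2=1$ and $v_2(A_2)=\alpha$, whereas $A_1$ is worth at least $2$ to agent $2$ after the removal of any good.

\emph{Cancelable agents, $\alpha<1$.} Choose $\beta\in(\alpha,1)$, and $\delta\in(0,\beta)$ with $\alpha(1+\delta)^2\le\beta$. Let $w$ be additive with $w(g)=2$, $w(y_1)=w(y_2)=1$, $w(x)=\delta$, and value $0$ for the other goods. Set
\[
v_2(S)=\max\{\beta\cdot\ind{w(S)>0},\ w(S)\}+\delta\, w(S).
\]
Maxima and sums preserve subadditivity, and $v_2$ is a strictly increasing function of $w$, so it is subadditive and cancelable. Every attainable set has $w(S)\le1+\delta$. Hence $\opt_2\le(1+\delta)^2$, while $v_2(A_2)=\beta+\delta^2$, and the profile is an $\alpha$-approximate PNE. Again $A_1$ is worth at least $2$ after any removal. It remains to take $\beta$ close to $\alpha$ and $\delta$ small.

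\emph{Cancelable agents, $\alpha=1$.} Start from any additive instance with an exact PNE that is not EF1, such as \cite[Proposition~1]{AABFLR26} or Proposition~\ref{prop:914} below. Let $i,j$ witness the violation, and let $w$ be the function of $i$. Replace $w$ by
\[
v_i(S)=\ind{w(S)>0}+\ind{w(S)>w(A_i)}+\delta\, w(S),\qquad \delta>0.
\]
This is a strictly increasing function of $w$, so it is cancelable and the profile is still an exact PNE. It is also subadditive: the inequality for $S,T$ is trivial if $w(S)=0$ or $w(T)=0$, and otherwise the indicators contribute at most $2$ to $v_i(S\cup T)$ and at least $2$ to $v_i(S)+v_i(T)$. Finally, $v_i(A_i)\le1+\delta\, w(A_i)$, while $A_j$ is worth at least $2$ to $i$ after any removal. Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Additive valuations}\label{sec:additive}

Recall that $\varphi=(1+\sqrt5)/2$ and $\alpha^*=(5+\sqrt5)/10=\varphi^2/(\varphi^2+1)$. Define
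\[
\rho(\alpha)=
\begin{cases}
\alpha/2, & \text{if } 0<\alpha\le 1/2,\\[1ex]
\dfrac{\alpha}{1+2\sqrt{\alpha(1-\alpha)}}, & \text{if } 1/2<\alpha\le\alpha^*,\\[2.5ex]
\dfrac{\alpha}{\varphi^2-\alpha}, & \text{if } \alpha^*<\alpha\le1.
\end{cases}
\]

\begin{theorem}\label{thm:additive}
Let $\alpha\in(0,1]$. If all agents have additive valuation functions, then every $\alpha$-approximate PNE of Round-Robin is $\rho(\alpha)$-EF1. In particular, every exact PNE is $\frac1\varphi$-EF1.
\end{theorem}

We return to the notation of Section~\ref{sec:attainable}. The theorem rests on a deviation that secures a fraction of the value of a sparse set and, on top of it, a fraction of the value of the agent's own bundle $X$.

\begin{lemma}\label{lem:threshold}
Let $v_i$ be additive and let $Y$ be sparse. For every $\lambda\in[1/2,1/\varphi]$,
\[
\opt_i\ \ge\ \Big(2-\frac1\lambda\Big)\,v_i(X)+(1-\lambda)\,v_i(Y).
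\]
\end{lemma}

\begin{proof}
Write $v=v_i$, $p=2-1/\lambda$, and $q=1-\lambda$. Since $\lambda\ge1/2$ and $\lambda^2+\lambda\le1$, we have
\begin{equation}\label{eq:pq}
0\le p\le q,\qquad p+q/\lambda=1,\qquad 2q+\lambda p=1.
\end{equation}

\emph{The deviation.} A good is \emph{live} at the $r$-th turn of agent $i$ if it is available and belongs to $Y\cup\{x_r,\dots,x_k\}$. If no good is live, she picks arbitrarily. Otherwise, let $\mu_r$ be the largest value of a live good, and let her proceed as follows:
\begin{itemize}
\item[(a)] if $x_r$ is live and $v(x_r)\ge\lambda\mu_r$, she picks $x_r$;
\item[(b)] otherwise, she picks a live good of value $\mu_r$.
\end{itemize}
Let $P$ be the resulting execution and $z_r$ her $r$-th pick. The set of live goods only shrinks, so it is nonempty exactly at her first $r^*$ turns, for some $r^*\ge0$. Let $B=\{x_r: x_r\in P_{t_r}\}$.

For $r\le r^*$ we have $z_r\in Y\cup B$, because if $z_r=x_s$, then $s\ge r$ and so $x_s\in P_{t_s}$. Conversely, any good of $Y\cup B$ that is available at her $r$-th turn is live at that turn, because a good $x_s\in B$ with $s<r$ is gone by then. In particular, if $r^*<k$, then all of $Y\cup B$ is gone before step $t_{r^*+1}$.

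\emph{The goods she misses.} Let $e_1,e_2,\dots$ be the goods of $Y\cup B$ that other agents take in $P$, in chronological order. Suppose that $e_r$ is taken at step $t$. By the previous paragraph, $c(t)\le r^*$, and hence $I_t(P)\subseteq Y\cup B$. Lemma~\ref{lem:loss} gives $r\le c(t)$. Thus $r\le r^*$ and $t>t_r$, so $e_r$ was live at the $r$-th turn of $i$, and
\begin{equation}\label{eq:lost}
v(e_r)\le\mu_r.
\end{equation}
Next, consider a good $x_r\notin B$. It is live at her $r$-th turn and is not picked at that turn. Hence $r\le r^*$, rule (b) was applied, and
\begin{equation}\label{eq:skipped}
v(x_r)<\lambda\mu_r.
\end{equation}

\emph{The charging.} Give weight $p\,v(g)$ to each $g\in X$ and weight $q\,v(g)$ to each $g\in Y$. By \eqref{eq:pq}, no good $g$ has weight above $q\,v(g)$. To each turn $r\le r^*$ we charge the weight of $z_r$, the weight of $e_r$ if it exists, and the weight of $x_r$ if $x_r\notin B$. Every good of $X\cup Y$ is charged to some turn.

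If rule (a) was applied, then $z_r=x_r\in B$, and by \eqref{eq:lost} the charge is at most
\[
p\,v(z_r)+q\mu_r\le(p+q/\lambda)\,v(z_r)=v(z_r).
\]
If rule (b) was applied, then by \eqref{eq:lost} and \eqref{eq:skipped} the charge is at most
\[
q\mu_r+q\mu_r+p\lambda\mu_r=\mu_r=v(z_r).
\]
Summing over the turns, we get $p\,v(X)+q\,v(Y)\le\sum_{r\le r^*}v(z_r)\le\opt_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Take $i\ne j$ with $A_j\neq\emptyset$, and let $Y$ be $A_j$ without its first good. Fact~\ref{fact:sparse}, Lemma~\ref{lem:threshold}, and the inequality $\opt_i\le v_i(X)/\alpha$ imply that
\[
v_i(X)\ \ge\ \frac{1-\lambda}{1/\alpha-2+1/\lambda}\cdot v_i(Y)\qquad\text{for all }\lambda\in[1/2,1/\varphi],
\]
where the denominator is at least $\varphi-1>0$. For $\lambda=1/2$ the factor is $\alpha/2$. For $\lambda=1/\varphi$ we have $1-\lambda=2-1/\lambda=1/\varphi^2$, and the factor is $\alpha/(\varphi^2-\alpha)$, which equals $1/\varphi$ at $\alpha=1$. For $1/2<\alpha\le\alpha^*$, take
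\[
\lambda=\frac{\sqrt{\alpha}}{\sqrt{\alpha}+\sqrt{1-\alpha}},\qquad\text{so that}\qquad\alpha=\frac{\lambda^2}{\lambda^2+(1-\lambda)^2}.
\]
This $\lambda$ increases from $1/2$ to $1/\varphi$ as $\alpha$ increases from $1/2$ to $\alpha^*$. The denominator becomes $(1-\lambda)/\lambda^2$, so the factor is $\lambda^2=\alpha/(1+2\sqrt{\alpha(1-\alpha)})$.
\end{proof}

\subsection{Upper bounds for additive valuations}

Our two upper bounds use the same profile. It follows the construction of \cite[Theorem~2]{AABFLR26}; the main changes are the valuation function of the envious agent, and that the envied agent ranks the goods of the envious one in reverse order.

For $k\ge2$, there are $k+2$ agents and $k(k+2)$ goods, namely $x_r$, $y_r$, and $d_{r,s}$ for $r,s\in[k]$. All agents except agent $1$ value a set by its cardinality. The rankings begin as follows:
\begin{align*}
\succ_1&:\ x_1,\dots,x_k,\ \dots\\
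\succ_2&:\ y_1,\dots,y_{k-1},\ x_k,x_{k-1},\dots,x_1,\ y_k,\ \dots\\
\succ_{r+2}&:\ d_{r,1},\dots,d_{r,r-1},\ x_r,\ d_{r,r},\dots,d_{r,k},\ \dots\qquad(r\in[k]).
\end{align*}
By induction on $s$, in round $s$ agent $1$ gets $x_s$, agent $2$ gets $y_s$, and agent $r+2$ gets $d_{r,s}$. So $A_1=\{x_1,\dots,x_k\}$ and $A_2=\{y_1,\dots,y_k\}$. Two properties hold whatever agent $1$ reports.
\begin{itemize}
\item[(P1)] The good $x_r$ is gone by the end of round $r$. This is because it is in position $r$ of $\succ_{r+2}$.
\item[(P2)] If agent $1$ takes one of the first $u$ goods of $\succ_2$ in round $r$ or later, then she gets at most $u-r+1$ of these goods in total. This is because the first $r-1$ picks of agent $2$ were made while that good was available, so they are among the first $u$ goods too.
\end{itemize}

The first bound shows that Theorem~\ref{thm:additive} is optimal for $\alpha\le\alpha^*$.

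\begin{proposition}\label{prop:tight-add}
For every $\alpha\in(0,\alpha^*]$ and $\varepsilon>0$, there is an instance with additive agents that has an $\alpha$-approximate PNE which is not $(\rho(\alpha)+\varepsilon)$-EF1.
\end{proposition}

\begin{proof}
Let $h,h'$ be positive integers, $k=h+h'+1$, and $\gamma\in(0,1]$. Set
\[
v_1(y_s)=k-s,\qquad v_1(x_r)=\gamma\cdot\max\{h+1-r,\,0\},\qquad v_1(d_{r,s})=0.
\]
Write $\Delta(a)=a(a+1)/2$. Then $v_1(A_1)=\gamma\Delta(h)$, and $v_1(A_2\setminus\{g\})\ge\Delta(h+h'-1)$ for all $g\in A_2$.

We claim that $\opt_1\le\Delta(h)+\Delta(h')$. Fix a report of agent $1$. Let $y_{u_1},\dots,y_{u_s}$, with $u_1<\dots<u_s$, be the goods she gets from $\{y_1,\dots,y_{k-1}\}$. Let $r_1<\dots<r_s$ be the rounds in which she takes them, not necessarily in this order. For each $a\in[s]$, one of $y_{u_1},\dots,y_{u_a}$ is taken in round $r_a$ or later. So (P2) gives $a\le u_a-r_a+1$, that is,
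\[
v_1(y_{u_a})=k-u_a\le(h+1-r_a)+(h'+1-a).
\]
By (P1), a good of $A_1$ of positive value that she takes in round $r$ is worth at most $h+1-r$. If $J$ is the set of rounds in which she takes a good of positive value, then her total value is at most
\[
\sum_{r\in J}(h+1-r)+\sum_{a=1}^{s}(h'+1-a)\le\Delta(h)+\Delta(h'),
\]
as claimed.

For $\alpha\le1/2$, choose $h'=h$ and $\gamma=2\alpha$. The profile is an $\alpha$-approximate PNE, and its EF1 factor is at most $2\alpha\Delta(h)/\Delta(2h-1)$. This tends to $\alpha/2$ as $h\to\infty$.

For $\alpha>1/2$, choose $\gamma=1$, and let $h$ be the least positive integer with $\Delta(h)\ge\alpha(\Delta(h)+\Delta(h'))$. Again the profile is an $\alpha$-approximate PNE. As $h'\to\infty$, we have $h/h'\to\sqrt{\alpha/(1-\alpha)}$, and so
\[
\frac{\Delta(h)}{\Delta(h+h'-1)}\ \longrightarrow\ \frac{\alpha}{(\sqrt\alpha+\sqrt{1-\alpha})^2}=\rho(\alpha).\qedhere
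\]
\end{proof}

The second bound concerns exact equilibria.

\begin{proposition}\label{prop:914}
For every $\varepsilon>0$, there is an instance with additive agents that has an exact PNE which is not $(\frac{9}{14}+\varepsilon)$-EF1.
\end{proposition}

\begin{proof}
Let $k=4h$ for a positive integer $h$. Set
\[
v_1(y_s)=7\ \text{ for } s<k,\qquad v_1(x_r)=6\ \text{ for } r>3h,\qquad v_1(x_r)=4\ \text{ for } r\le3h,
\]
and let all other goods have value $0$. Thus $\succ_2$ starts with the $k-1$ goods of value $7$, followed by the $h$ goods of value $6$, and it has $x_r$ in position $2k-r$. We have $v_1(A_1)=18h$, and $v_1(A_2\setminus\{g\})\ge7(4h-2)$ for all $g\in A_2$. The ratio of these two numbers tends to $9/14$ as $h\to\infty$, so it suffices to prove that $\opt_1\le18h$.

Fix a report under which agent $1$ has positive value. Say that she gets $a$ goods of value $7$ and $b$ goods of value $6$. Let $g$ be the last good of positive value that she takes, and let $k-e$ be the round in which she takes it. Her value is at most $4(k-e)+3a+2b$, so we need to show that
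\begin{equation}\label{eq:goal}
3a+2b\le4e+2h.
\end{equation}
Clearly $b\le h$. Also $a\le2h$: if $a\ge1$, her last good of value $7$ is taken in round $a$ or later, and (P2) with $u=k-1$ gives $a\le k-a$. In particular, \eqref{eq:goal} holds whenever $a+b\le2e$.

If $v_1(g)=7$, then (P2) with $u=k-1$ and $r=k-e$ gives $a\le e$, and \eqref{eq:goal} follows.

Otherwise, by (P1), $g=x_s$ for some $s\ge k-e$. Hence $g$ belongs to the set $U$ of the first $k+e$ goods of $\succ_2$. By (P2), agent $1$ gets at most $2e+1$ goods of $U$, that is, at most $2e$ besides $g$. There are three cases.
\begin{itemize}
\item $v_1(g)=4$. All goods of value $6$ or $7$ precede $g$ in $\succ_2$, so they lie in $U\setminus\{g\}$, and $a+b\le2e$.
\item $v_1(g)=6$ and $e\ge h$. Now (P2) with $u=k-1+h$ gives $a+b\le h+e\le2e$.
\item $v_1(g)=6$ and $e<h$. The set $U$ contains all goods of value $7$ and all but $h-e-1$ goods of value $6$. Counting separately the contributions of $U\setminus\{g\}$, of $g$, and of $M\setminus U$, we get
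\[
3a+2b\le3\cdot2e+2+2(h-e-1)=4e+2h.
\]
\end{itemize}
So \eqref{eq:goal} always holds, and the profile is an exact PNE.
\end{proof}

\section{Discussion and Future Directions}

The worst-case EF1 factor of $\alpha$-approximate equilibria of Round-Robin is exactly $\alpha/2$ for submodular, XOS, subadditive cancelable, and subadditive agents. The guarantee comes from a property of the mechanism alone: two deviations suffice to cover the bundle of any other agent, up to one good.

For additive agents our answer is incomplete when $\alpha>\alpha^*$. In particular, the factor for exact equilibria is only known to lie in $[1/\varphi,\,9/14]$, both for Round-Robin and for recursively balanced sequences. Our additive upper bounds use many agents, and it would be interesting to know the correct factors for a fixed $n\ge3$.

The other natural question is existence. For submodular agents, the best $\alpha$ for which $\alpha$-approximate PNE always exist lies between $1/2$ and $3/4$ \cite{ABLLR25}. For XOS and subadditive agents, we do not know whether any constant $\alpha>0$ can be achieved. By Theorem~\ref{thm:subadditive}, any such existence result would come with a constant-factor fairness guarantee.

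\end{document}
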